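\documentclass[11pt]{article}
\usepackage[colorlinks=false]{hyperref}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\title{A short proof of the Jiang--Polyanskii theorem\\ on the metric dimension of Cartesian powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\gsn}{G^{\square n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}[1]{O\left({#1}\right)}

\begin{document}

\maketitle

\begin{abstract}
  The metric dimension of a graph is the least number of vertices whose distances to an unknown vertex always identify it. Let $G$ be a connected graph with $q \ge 2$ vertices and distance matrix $M$. Jiang and Polyanskii showed that the $n$th Cartesian power of $G$ has metric dimension $(2+o(1))n/\log_q n$, provided that for some integer vector $w$ with sum zero the coordinates of $Mw$ form, in some order, a nonconstant arithmetic progression. We give a short, self-contained proof of their theorem, including their bounds for arbitrary $G$ and their error terms. The upper bound comes from a single recursive inequality, which is proved by subtracting one question from another. It needs neither M\"obius functions nor estimates for sums of binary digits.
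\end{abstract}

\section{Introduction}\label{intro}

Let $G$ be a connected graph with vertex set $V$ of size $q \ge 2$ and distance function $d$. Its \emph{Cartesian power} $\gsn$ has vertex set $V^n$, two tuples being adjacent when they differ in exactly one coordinate and are adjacent in $G$ there. Distances in $\gsn$ are given by
\[
  d(x,s) = d(x_1,s_1) + \dots + d(x_n,s_n).
\]
A set $S \subseteq V^n$ is \emph{resolving} if the numbers $d(x,s)$, $s \in S$, determine $x \in V^n$. The size of a smallest resolving set is the \emph{metric dimension} of $\gsn$, written $m(G,n)$. This graph parameter is due to Slater~\cite{Sla75} and to Harary and Melter~\cite{HM76}. Throughout, $G$ is fixed, $n \to \infty$, and implied constants may depend on $G$.

For $G = K_2$, finding $m(G,n)$ amounts, up to an additive error of $1$, to sorting $n$ coins of two known weights with a spring scale when all weighings are planned in advance (see~\cite{ST04}). The answer is $(2+o(1))n/\log_2 n$, by the lower bound of Erd\H{o}s and R\'enyi~\cite{ER63} and the constructions of Lindstr\"om~\cite{Lin64, Lin65} and of Cantor and Mills~\cite{CM66}. For $G = K_q$, the problem is Mastermind with $q$ colors, black pegs only, and all questions asked at once. Chv\'atal~\cite{Chv83} found the order of magnitude, and Kabatiansky and Lebedev~\cite{KL18} found the leading constant for $q = 3, 4$.

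Jiang and Polyanskii~\cite{JP19} proved an upper and a lower bound for every $G$, and these agree asymptotically for all complete graphs and many other graphs. Their upper bound extends a method of Lindstr\"om~\cite{Lin71}. They build a resolving set entry by entry from the M\"obius function of the bitwise order on the integers, decode it with an identity for meet-semilattices, and count its elements with the Bellman--Shapiro estimate for binary digit sums.

We replace these three steps by one induction. Besides distances, we allow as questions differences of distances, differences of such differences, and so on. A difference $P(x) - Q(x)$ costs two questions of the previous kind, but the pair
\[
  P(x) + R(y), \qquad Q(x) + R(y)
\]
also carries a question $R$ about new coordinates $y$ at no extra cost. Subtraction removes $R(y)$, and once $x$ has been found, $R(y)$ can be read off. The upper bound is the result of iterating this observation.

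We prove the upper bound in Section~\ref{ub} and the lower bound in Section~\ref{lb}, and combine them in Section~\ref{tight}. No proof relies on an outside result beyond Jensen's inequality. Section~\ref{concluding} treats integer matrices and the questions that remain.

\section{An inductive upper bound on $m(G,n)$}\label{ub}

Let $M$ be the distance matrix of $G$. Call $w \in \Z^V$ \emph{admissible} if $\sum_v w_v = 0$ and the coordinates of $Mw$ are distinct. Let $r(G)$ be the least $r$ such that, for some admissible $w$, all coordinates of $Mw$ lie in an arithmetic progression with $r$ terms.

\begin{theorem}[Theorem 1 of Jiang and Polyanskii~\cite{JP19}]\label{ubt}
  Every connected graph $G$ on $q \ge 2$ vertices satisfies, with $r = r(G)$,
  \[
    m(G,n) \le \left(2+\OO{\frac{\log\log n}{\log n}}\right)\frac{n}{\log_r n}.
  \]
\end{theorem}

\begin{remark}\label{finite}
  This is the parameter of~\cite{JP19}: the shortest progression containing the coordinates of $Mw$ has $(\max Mw - \min Mw)/g + 1$ terms, where $g$ is the greatest common divisor of their differences. As noted there, admissible vectors exist. Indeed, for $u \ne v$ the linear form $(Mw)_u - (Mw)_v$ equals $2d(u,v) \ne 0$ at $w = e_v - e_u$. Finitely many proper subspaces cannot cover the space of rational vectors with sum zero, and we may clear denominators.
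\end{remark}

Doubling the number of questions and then subtracting answers is an idea from the coin weighing recursion of Cantor and Mills~\cite{CM66}. Martinsson~\cite{Mar22} gives a general recursive framework for query games of this kind, with bounds that are optimal up to constant factors. The use of base-$r$ digits in Lemma~\ref{one} comes from Lindstr\"om~\cite{Lin65} and~\cite{JP19}. Our contribution is to run the induction over the following hierarchy of questions, which keeps the constant $2$ for every $G$ and $r$.

\begin{definition}
  Define sets of functions $V \to \Z$ by
  \[
    F_0 = \{d(\cdot,v) : v \in V\}, \qquad F_{k+1} = \{f - g : f, g \in F_k\}.
  \]
  A \emph{question of level $k$} on $V^n$ is a function $x \mapsto f_1(x_1) + \dots + f_n(x_n)$ with $f_1, \dots, f_n \in F_k$. A list of questions \emph{resolves} $V^n$ if their values at $x$ determine $x$. Let $N_k(m)$ be the largest $n \ge 0$ such that some list of $m$ questions of level $k$ resolves $V^n$.
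\end{definition}

The maximum exists because $|V^n| = q^n$, whereas a question of a given level takes $O(n)$ values. Questions of level $0$ are exactly the distances to vertices of $\gsn$. Since surplus coordinates can be held fixed, we have
\begin{equation}\label{link}
  m(G,n) \le m \quad\text{whenever}\quad n \le N_0(m).
\end{equation}

\begin{lemma}\label{step}
  If $1 \le a \le b$, then $N_k(a+b) \ge N_{k+1}(a) + N_k(b)$.
\end{lemma}

\begin{proof}
  Take $a$ questions of level $k+1$ that determine $x \in V^{N_{k+1}(a)}$, and write them as $P_1 - Q_1, \dots, P_a - Q_a$ with all $P_i$, $Q_i$ of level $k$. Let $Q_{a+1}, \dots, Q_b$ be arbitrary questions of level $k$ about $x$. Take also questions $R_1, \dots, R_b$ of level $k$ that determine $y \in V^{N_k(b)}$. About the pair $(x,y)$, ask the $a+b$ questions of level $k$
  \[
    P_i(x) + R_i(y) \quad (1 \le i \le a), \qquad Q_i(x) + R_i(y) \quad (1 \le i \le b).
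  \]
  Subtraction gives $P_i(x) - Q_i(x)$ for all $i \le a$, and hence $x$. The second group of answers then gives $R_i(y)$ for all $i \le b$, and hence $y$.
\end{proof}

To start the induction, fix an admissible $w$ that attains $r = r(G)$, and put $W = \sum_v |w_v| \ge 2$.

\begin{lemma}\label{one}
  For every $k \ge 0$, we have $N_k(1) \ge \log_r(2^k/W)$.
\end{lemma}

\begin{proof}
  We may assume $2^k > W$. Let $n = \lceil \log_r(2^k/W) \rceil$, so that $r^{n-1}W < 2^k$. As $w$ has sum zero, the function $h(u) = (Mw)_u = \sum_v w_v\, d(u,v)$ is a sum of $W/2$ members of $F_1$. As $0 \in F_1 = -F_1$, the set $F_k$ consists of all sums of at most $2^{k-1}$ members of $F_1$. Therefore $h, rh, \dots, r^{n-1}h \in F_k$, and
  \[
    h(x_1) + r\,h(x_2) + \dots + r^{n-1}h(x_n)
  \]
  is a question of level $k$. By the choice of $w$, we have $h = \alpha + \beta\delta$ for constants $\alpha$ and $\beta \ne 0$ and an injection $\delta\colon V \to \{0, \dots, r-1\}$. So the answer determines the integer whose base-$r$ digits are $\delta(x_1), \dots, \delta(x_n)$, and hence determines $x$.
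\end{proof}

\begin{proof}[Proof of Theorem~\ref{ubt}]
  The function $\phi(t) = \tfrac12(t\log_2 t - t + 1)$ is convex for $t > 0$, and satisfies $\phi(1) = 0$ and $\phi(t) = 2\phi(t/2) + (t-1)/2$. We show by induction on $m \ge 1$ that
  \begin{equation}\label{claim}
    N_k(m)\log_2 r \ge m(k - \log_2 W) + \phi(m) \quad\text{for all } k \ge 0.
  \end{equation}
  The case $m = 1$ is Lemma~\ref{one}. For $m \ge 2$, apply Lemma~\ref{step} with $a = \lfloor m/2 \rfloor$ and $b = \lceil m/2 \rceil$. The induction hypothesis gives
  \[
    N_k(m)\log_2 r \ge m(k - \log_2 W) + a + \phi(a) + \phi(b),
  \]
  and by convexity $a + \phi(a) + \phi(b) \ge (m-1)/2 + 2\phi(m/2) = \phi(m)$. This proves~\eqref{claim}. Taking $k = 0$, we obtain
  \begin{equation}\label{explicit}
    N_0(m) \ge \frac m2 \log_r \frac{m}{2W^2}.
  \end{equation}

  Now let $L = \log_r\bigl(n/(W^2\log_r n)\bigr)$ and $m = \lceil 2n/L \rceil$. For large $n$ we have $0 < L \le \log_r n$, so $m \ge 2n/\log_r n$, and \eqref{explicit} gives $N_0(m) \ge mL/2 \ge n$. By~\eqref{link}, $m(G,n) \le \lceil 2n/L \rceil$. The theorem follows because $L = \log_r n - O(\log\log n)$.
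\end{proof}

\section{A lower bound on $m(G,n)$}\label{lb}

The lower bound rests on the observation of Erd\H{o}s and R\'enyi~\cite{ER63} that an answer typically stays within about $\sqrt n$ of its mean. We use a version of the second moment and entropy arguments of Moser~\cite{Mos70} and Pippenger~\cite{Pip77}. It slightly sharpens \cite[Theorem 4]{JP19}, where the error term is $O(\log\log n/\log n)$.

\begin{theorem}\label{lbt}
  Every connected graph $G$ on $q \ge 2$ vertices satisfies
  \[
    m(G,n) \ge \left(2-\OO{\frac{1}{\log n}}\right)\frac{n}{\log_q n}.
  \]
\end{theorem}

\begin{proof}
  Let $S$ be a resolving set of size $m$, and let $D$ be the diameter of $G$. For a uniformly random $x \in V^n$, each $d(x,s)$ is a sum of $n$ independent variables with values in $[0,D]$, so its variance is at most $nD^2$. Write $\mu_s$ for its mean. Then $T(x) = \frac1n\sum_{s \in S}(d(x,s) - \mu_s)^2$ has mean at most $mD^2$, and
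  \[
    q^n e^{-mD^2} \le \sum_{x \in V^n} e^{-T(x)} \le \prod_{s \in S}\sum_{j \in \Z} e^{-(j-\mu_s)^2/n} \le \left(1+\sqrt{\pi n}\right)^m.
  \]
  The first inequality is Jensen's. The second holds because distinct $x$ have distinct integer vectors $(d(x,s))_{s \in S}$. The third holds because the sum over $\Z$ of a nonnegative unimodal function is at most its maximum plus its integral. Taking logarithms, we get $n\ln q \le m\left(\tfrac12\ln n + O(1)\right)$, as required.
\end{proof}

\section{Cases where the bounds meet}\label{tight}

The main result of~\cite{JP19} is now immediate.

\begin{corollary}\label{main}
  Let $G$ be a connected graph on $q \ge 2$ vertices with distance matrix $M$. Suppose that some $w \in \Z^V$ has sum zero and that the coordinates of $Mw$ form, in some order, a nonconstant arithmetic progression. Then
  \[
    m(G,n) = \left(2+\OO{\frac{\log\log n}{\log n}}\right)\frac{n}{\log_q n}.
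  \]
\end{corollary}

\begin{proof}
  The hypothesis says that $r(G) = q$. Apply Theorems~\ref{ubt} and~\ref{lbt}.
\end{proof}

For example, for $K_q$ on the vertex set $\{1, \dots, q\}$, the vector $w_v = 2v - q - 1$ has sum zero and satisfies $Mw = -w$. Thus $m(K_q,n) = (2+o(1))n/\log_q n$ for every $q \ge 2$. Other families that satisfy the hypothesis are given in \cite[Section 4]{JP19}.

\section{Integer matrices and open problems}\label{concluding}

Following~\cite{JP19}, let $M$ be a $p \times q$ integer matrix with $p \ge 2$ in which no two rows differ by a constant vector. Define $m(M,n)$ and $r(M)$ as before, with $x$ ranging over $n$-tuples of row indices, $s$ over $n$-tuples of column indices, $w \in \Z^q$, and $M_{uv}$ in place of $d(u,v)$. The condition on the rows is what Remark~\ref{finite} needs to produce an admissible vector. Our proofs apply unchanged, with $F_0$ the set of columns of $M$ and $D$ the difference between its largest and smallest entries. They give the matrix version \cite[Theorem 7]{JP19}:
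\begin{equation}\label{matrix}
  \left(2-\OO{\frac{1}{\log n}}\right)\frac{n}{\log_p n} \le m(M,n) \le \left(2+\OO{\frac{\log\log n}{\log n}}\right)\frac{n}{\log_{r(M)} n}.
\end{equation}
Conjecture 2 of~\cite{JP19} predicts that the lower bound is always asymptotically correct. This turns out to be false.

\begin{proposition}
  The $3 \times 2$ matrix $M$ with rows $(0,0)$, $(0,1)$, $(0,3)$ satisfies $m(M,n) = (2+o(1))n/\log_4 n$.
\end{proposition}

\begin{proof}
  Whether a set is resolving depends on the matrix only through the set of differences between its distinct rows. For $M$ this set is $\{(0,\pm1), (0,\pm2), (0,\pm3)\}$, and it is the same for the matrix $M'$ obtained by adding the row $(0,2)$. Hence $m(M,n) = m(M',n)$. Since $M'$ has four rows and $w = (-1,1)^T$ shows that $r(M') = 4$, the claim follows from~\eqref{matrix}.
\end{proof}

This matrix is not a distance matrix, and we leave open Conjecture 1 of~\cite{JP19}, that $m(G,n) = (2+o(1))n/\log_q n$ for every connected graph $G$. It would also be interesting to know whether the factor $\log\log n$ in the error term of Corollary~\ref{main} is necessary. By Theorem~\ref{lbt}, it is needed at most in the upper bound.

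\end{document}
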